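\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Xb}{\overline{\mathbf{X}}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\oP}{o_{\mathbb{P}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A short proof of quenched strong local equilibrium for the asymmetric zero-range process with site disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bahadoran, Mountford, Ravishankar and Saada proved that the nearest-neighbour asymmetric zero-range process with site disorder creates quenched strong local equilibrium at subcritical densities. We give a short proof of their theorem under the same hypotheses. It follows a single discrepancy backward in time. Across the resulting path, three stationary processes would have to carry the same current to leading order, which the nonlinearity of the flux forbids. No particle classes, count of coalescences or iteration are needed. The same pathwise lemma proves their theorem on dynamic loss of mass. It also removes the typicality condition from that theorem when defects are macroscopically dense and the environment is bounded away from zero.
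\end{abstract}

\section{Introduction}

In the asymmetric zero-range process with site disorder \cite{ev,bfl}, a site $x\in\Z$ holding $n$ particles emits one of them at rate $\alpha(x)g(n)$. The particle steps to the right with probability $p>1/2$, and to the left otherwise. The function $g$ is bounded and nondecreasing, and the environment $\alpha$ is fixed. Since the slowest sites limit the current, the product invariant measures only reach densities up to a critical value $\rho_c$, which may be finite. Mass in excess of this density escapes as time grows \cite{afgl,fs,bmrs1,bmrs2}.

On the hyperbolic scale, the density solves a conservation law $\partial_t\rho+\partial_xf(\rho)=0$. This was shown in \cite{rez} without disorder, in \cite{bfl} in the absence of phase transition, and in \cite{bmrs3} for all densities. Strong local equilibrium is the finer assertion that, at a given time and around a given site, the law of the process is close to the invariant measure selected by $\rho$. For homogeneous systems started from product measures, it was obtained in \cite{av,lan} under convexity assumptions on $f$. Its \emph{creation}, from initial states of which only the macroscopic profile is known, was proved for exclusion processes by Bahadoran and Mountford \cite{bam}, with the help of a two-block estimate from \cite{kos}. Aggarwal \cite{agg} adapted their scheme to the stochastic six-vertex model. For the disordered zero-range process, creation of local equilibrium is the main theorem of Bahadoran, Mountford, Ravishankar and Saada \cite{bmrs4}; see also their survey \cite{survey}. We know of no other proof of that theorem.

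The proof in \cite{bmrs4} couples the process $\eta$ with a stationary process $\xi$ of slightly lower (or higher) density, and shows that the two become locally ordered. The particles of $\eta$ are split into four classes, and the speeds of two of these classes are estimated. This gives a lower bound on the number of coalescences in many well separated boxes. Iterating the bound over short time intervals leaves $o(N)$ discrepancies of the wrong sign, and a second pass removes those that remain.

The aim of this note is to replace that construction by one observation. If $\eta<\xi$ at some site at the final time, then $\eta<\xi$ along a whole path going backward in time. Along this \emph{same} path we have $\eta<\xi'$ for every stationary process $\xi'\geq\xi$. A maximum principle shows that $\eta$ and $\xi'$ send the same current across the path, up to $o(N)$, provided the density $\rho'$ of $\xi'$ is still below that of $\eta$. If $v$ is the mean velocity of the path, then $f(\rho')-v\rho'$ cannot depend on $\rho'$. Three non-collinear points on the graph of $f$ contradict this.

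Several ingredients come from earlier work. Bracketing $\eta$ between stationary processes, and the insight that different characteristic speeds destroy discrepancies, are due to \cite{bam,bmrs4}. The maximum principle expresses the classical fact that opposite discrepancies cannot cross in a nearest-neighbour system \cite{lig}. It is a relative of macroscopic stability \cite{brm} and of the current comparison in \cite{bmrs1}. Backward geodesics serve a similar purpose in last-passage percolation and in the totally asymmetric exclusion process \cite{cp,bf}, where a variational formula is available. In the supercritical case we turn slow sites into reservoirs, as in \cite{fs,bmrs1,bmrs2,bmrs4}. Our contribution is to test the path of one discrepancy against several stationary currents.

No result of \cite{bmrs4} is used. We take as known the construction of the process, the invariance of its product measures (with or without reservoirs), and the hydrodynamic limit of \cite{bmrs3}. The last of these defines the density in the statement, and is an input of \cite{bmrs4} as well. In the proof of the main theorem it serves only to count particles in macroscopic intervals at one earlier time.

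Section \ref{sec:results} contains the definitions and statements, and Section \ref{sec:prelim} the basic facts on couplings and currents. Strong local equilibrium is proved in Section \ref{sec:sub}. Section \ref{sec:super}, which is not needed for that proof, treats critical and supercritical densities.

\section{Notation and results}\label{sec:results}

Let $\N=\{0,1,\ldots\}$, $\X=\N^\Z$ and $\Xb=(\N\cup\{\infty\})^\Z$. The space $\Xb$ is compact in the product topology. Configurations are ordered site by site, and probability measures carry the corresponding stochastic order. Shifts act on configurations and environments by $(\tau_x\eta)(y)=\eta(x+y)$. For a set $J$ we write $\eta(J)=\sum_{x\in J\cap\Z}\eta(x)$, and we put $\eta((x,y])=-\eta((y,x])$ when $y<x$. The symbol $\oP(N)$ stands for random variables which tend to $0$ in probability after division by $N$.

\subsection{The process and its invariant measures}

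Fix $p\in(1/2,1]$ and $q=1-p$. Let $g$ be nondecreasing, with $g(0)=0<g(1)$ and $g(\infty):=\lim_ng(n)=1$. Fix $\alpha\in[0,1]^\Z$ and set $c=\inf_x\alpha(x)$. The generator is
\[
L^\alpha F(\eta)=\sum_{x\in\Z}\alpha(x)g(\eta(x))\left[pF(\eta^{x,x+1})+qF(\eta^{x,x-1})-F(\eta)\right],
\]
where $\eta^{x,y}$ is $\eta$ with one particle moved from $x$ to $y$, and $\infty\pm1=\infty$. For $b\in[0,1)$, let
\[
\theta_b(n)=\frac{1}{Z(b)}\,\frac{b^n}{g(1)\cdots g(n)},\qquad n\in\N,
\]
where $Z(b)$ is the normalizing constant, and let $\theta_1=\delta_\infty$. Then $\int g\,d\theta_b=b$. The family $(\theta_b)$ is stochastically increasing and weakly continuous on $[0,1]$; continuity at $1$ comes from $Z(b)\geq1/(1-b)$. The mean $R(b)=bZ'(b)/Z(b)$ of $\theta_b$ increases strictly from $0$ to $\infty$. For $\beta\in[0,c]$, with the convention $0/0=0$, the measure
\[
\mu^\alpha_\beta=\bigotimes_{x\in\Z}\theta_{\beta/\alpha(x)}
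\]
is invariant for $L^\alpha$ (see \cite{bfl,bmrs3}).

\subsection{The hydrodynamic limit}

A sequence $(\eta^N)$ of random elements of $\X$ has \emph{profile} $\rho\in L^\infty(\R)$ if $N^{-1}\sum_x\eta^N(x)\delta_{x/N}$ converges vaguely to $\rho(v)dv$, in probability. Approximating endpoints by a finite grid, we then have for each $C>0$
\begin{equation}\label{eq:uniform}
\sup_{-C\leq v\leq v'\leq C}\Big|\eta^N((Nv,Nv'])-N\int_v^{v'}\rho\,\Big|=\oP(N).
\end{equation}
Two conditions on the environment appear in \cite{bmrs3,bmrs4}.

\begin{assumption}\label{as:average}
The empirical distributions of $(\alpha(x))_{0\leq x\leq n}$ and of $(\alpha(x))_{-n\leq x\leq0}$ converge weakly, as $n\to\infty$, to the same probability measure $Q_0$.
\end{assumption}

\begin{assumption}\label{as:dense}
There is a strictly increasing sequence of sites $(d_n)_{n\in\Z}$, called defects, with $\alpha(d_n)\to c$ and $d_{n+1}/d_n\to1$ as $n\to\pm\infty$.
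\end{assumption}

Under Assumption \ref{as:average}, the measure $Q_0$ lives on $[c,1]$. Define
\[
\Rb(\beta)=\int R(\beta/a)\,Q_0(da)\quad(0\leq\beta<c),\qquad\rho_c=\Rb(c-),
\]
with $\rho_c=0$ if $c=0$. Let $\Phi(\rho)=\Rb^{\,-1}(\rho)$ for $\rho<\rho_c$, and $\Phi(\rho)=c$ for $\rho\geq\rho_c$. The flux is $f=(p-q)\Phi$. Its nonlinearity is the content of the next lemma, proved in Subsection \ref{subsec:lemmas}.

\begin{lemma}\label{lem:nonlinear}
There is no nonempty open subinterval of $(0,c)$ on which $\Rb$ is affine.
\end{lemma}

\begin{remark}
This definition of $\rho_c$ is the one in \cite{bmrs3,survey}. The arXiv text of \cite{bmrs4} evaluates $\Rb$ at $\inf\operatorname{supp}Q_0$ instead of $c$. When these two numbers differ, the present definition is the one needed for the statements to make sense, since $\mu^\alpha_\beta$ does not exist for $\beta>c$.
\end{remark}

\begin{theorem}[{\cite[Theorem 2.1]{bmrs3}}]\label{th:hydro}
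Let Assumption \ref{as:average} hold, and let $(\eta^N_s)_{s\geq0}$ be processes with generator $L^\alpha$ such that $(\eta^N_0)$ has profile $\rho_0\in L^\infty(\R)$. Suppose that $\rho_0(\cdot)<\rho_c$ or that Assumption \ref{as:dense} holds. Then, for each $t>0$, the sequence $(\eta^N_{Nt})$ has profile $\rho(t,\cdot)$, where $\rho$ is the entropy solution of $\partial_t\rho+\partial_xf(\rho)=0$ started from $\rho_0$.
\end{theorem}

\subsection{Results}

From here on we work under the hypotheses of Theorem \ref{th:hydro}. Fix $t>0$, $u\in\R$ and sites $x_N$ with $x_N/N\to u$. Set
\[
\rho_*=\liminf_{(t',u')\to(t,u)}\rho(t',u'),\qquad\rho^*=\limsup_{(t',u')\to(t,u)}\rho(t',u'),
\]
\[
\Delta_N(\psi,\beta)=\Exp\,\psi(\tau_{x_N}\eta^N_{Nt})-\int\psi\,d\mu_\beta^{\tau_{x_N}\alpha}.
\]
The main theorem is \cite[Theorem 2.2]{bmrs4}, where $\mu^\alpha_{\Phi(\rho)}$ is written $\mu^{\alpha,\rho}$.

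\begin{theorem}\label{th:main}
Let $\psi:\X\to\R$ be bounded and local.
\begin{itemize}
\item[(i)] If $\psi$ is nondecreasing and $\rho_*<\rho_c$, then $\liminf_N\Delta_N(\psi,\Phi(\rho_*))\geq0$.
\item[(ii)] If $\psi$ is nondecreasing and $\rho^*<\rho_c$, then $\limsup_N\Delta_N(\psi,\Phi(\rho^*))\leq0$.
\item[(iii)] If $(t,u)$ is a continuity point of $\rho$ with $\rho(t,u)<\rho_c$, then $\Delta_N(\psi,\Phi(\rho(t,u)))\to0$.
\end{itemize}
\end{theorem}

Following \cite{bmrs4}, call $(x_N)$ \emph{typical} if every limit point $\ab$ of $(\tau_{x_N}\alpha)$ satisfies $\ab(z)>c$ for all $z$, and $\liminf_{z\to-\infty}\ab(z)=c$.

\begin{theorem}\label{th:super}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $(x_N)$ is typical, and $\psi:\X\to\R$ is bounded and local;
\item[(b)] $c>0$, Assumption \ref{as:dense} holds, and $\psi:\Xb\to\R$ is continuous and local.
\end{itemize}
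If $\psi$ is nondecreasing, then $\limsup_N\Delta_N(\psi,c)\leq0$. If $\rho_*\geq\rho_c$, then $\Delta_N(\psi,c)\to0$, whether or not $\psi$ is monotone.
\end{theorem}

Case (a) is \cite[Theorem 2.3]{bmrs4}. In case (b) the sequence $(x_N)$ need not be typical. For such sequences, \cite[Theorem 2.4]{bmrs4} gives the limit only after averaging in time.

\section{Preliminary material}\label{sec:prelim}

\subsection{Harris construction and coupling}

All processes are driven by one Poisson process of \emph{marks} $(s,x,v,z)\in(0,\infty)\times\Z\times(0,1)\times\{-1,1\}$, independent of the initial states. At each site $x$ its intensity is $ds\,dv\,(p\delta_1+q\delta_{-1})(dz)$. A mark moves a particle of $\eta$ from $x$ to $x+z$ if $v\leq\alpha(x)g(\eta_{s-}(x))$. Almost surely, marks have distinct times and are finite in number in bounded space-time regions.

Given two processes $\eta$ and $\xi$, we say that a particle jumps \emph{alone} if its mark has no effect on the other process. Since $g$ is nondecreasing, at any site $x$ where the two environments agree,
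\begin{equation}\label{eq:alone}
\text{a $\xi$-particle jumps alone from $x$ at time $s$}\quad\Longrightarrow\quad\eta_{s-}(x)<\xi_{s-}(x),
\end{equation}
and likewise with $\eta$ and $\xi$ exchanged. In particular, the coupling preserves order. For $\beta\in(0,c)$, let $\xi^\beta$ be the stationary process with law $\mu^\alpha_\beta$. We build all the $\xi^\beta_0$ by inverting distribution functions at one i.i.d.\ family of uniform variables. Then $\xi^\beta_s\leq\xi^{\beta'}_s$ for all $s$ whenever $\beta\leq\beta'$.

We also use \emph{finite propagation}. Two processes in the same environment that agree on $[l,r]$ at time $0$ agree on $[l+P_s,r-P'_s]$ at time $s$, where $P$ and $P'$ are Poisson processes of rates $p$ and $q$. To see this, move each endpoint one step inward whenever a mark points to it from outside.

\subsection{Currents}

Fix a time horizon $T$. Let $\Gamma_x(s,\eta)$ be the number of jumps from $x$ to $x+1$ during $(0,s]$, minus the number from $x+1$ to $x$. Write $\Gamma_x(\eta)=\Gamma_x(T,\eta)$. If the occupation numbers between $x$ and $y$ are finite, conservation of mass gives
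\begin{equation}\label{eq:conservation}
\Gamma_y(\eta)-\Gamma_x(\eta)=\eta_0((x,y])-\eta_T((x,y]).
\end{equation}
Jumps across a bond have total rate at most $1$, so compensating them gives
\begin{equation}\label{eq:martingale}
\Gamma_x(\eta)=pA_x-qA_{x+1}+\mathcal M_x,\qquad A_x=\int_0^T\alpha(x)g(\eta_s(x))\,ds,\qquad\Exp\mathcal M_x^2\leq T.
\end{equation}
A \emph{path} is a right-continuous step function $X:[0,T]\to\Z$ with jumps $\pm1$. The current across it is defined by
\begin{equation}\label{eq:pathcurrent}
\Gamma_X(\eta)=\Gamma_{X_T}(\eta)-\eta_0((X_0,X_T]).
\end{equation}
It depends on the path only through its endpoints. The following laws of large numbers are standard (compare \cite{bmrs2,bmrs3}); a proof is included in Subsection \ref{subsec:lemmas}.

\begin{lemma}\label{lem:lln}
Let $\beta\in(0,c)$. A sequence of configurations with law $\mu^\alpha_\beta$ has constant profile $\Rb(\beta)$. Moreover, $\sup_y\Exp|\Gamma_y(\xi^\beta)-(p-q)\beta T|=o(T)$ as $T\to\infty$.
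\end{lemma}

\section{Proof of Theorem \ref{th:main}}\label{sec:sub}

It is enough to compare $\eta^N$ with the stationary processes at one site.

\begin{proposition}\label{prop:order}
Let $\beta\in(0,c)$, and let $y_N$ be sites with $y_N/N\to u$.
\begin{itemize}
\item[(i)] If $\beta<\Phi(\rho_*)$, then $\Prob\big(\eta^N_{Nt}(y_N)<\xi^\beta_{Nt}(y_N)\big)\to0$.
\item[(ii)] If $\beta>\Phi(\rho^*)$, then $\Prob\big(\eta^N_{Nt}(y_N)>\xi^\beta_{Nt}(y_N)\big)\to0$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
By compactness, it suffices to argue along subsequences on which
\begin{equation}\label{eq:subsequence}
\tau_{x_N}\alpha\to\ab\in[c,1]^\Z,\qquad\text{the law of }\tau_{x_N}\eta^N_{Nt}\text{ converges weakly to some }\nu\text{ on }\Xb.
\end{equation}
Then $\mu_\beta^{\tau_{x_N}\alpha}\to\mu_\beta^{\ab}$ for each $\beta<c$. Apply the proposition with $y_N=x_N+z$, for finitely many $z$ at a time. This gives $\nu\geq\mu^{\ab}_\beta$ for $0<\beta<\Phi(\rho_*)$, and $\nu\leq\mu^{\ab}_\beta$ for $\Phi(\rho^*)<\beta<c$. By continuity in $\beta$,
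\begin{equation}\label{eq:sandwich}
\nu\geq\mu^{\ab}_{\Phi(\rho_*)}\ \text{ in all cases},\qquad\nu\leq\mu^{\ab}_{\Phi(\rho^*)}\ \text{ if }\rho^*<\rho_c.
\end{equation}
(The first bound is trivial if $\Phi(\rho_*)=0$.) A bounded nondecreasing local $\psi$ has the continuous nondecreasing extension $\lim_n\psi(\eta\wedge n)$ to $\Xb$, so (i) and (ii) follow.

In case (iii), \eqref{eq:sandwich} shows that both measures in $\Delta_N$ converge to $\mu^{\ab}_{\Phi(\rho(t,u))}$, which is carried by $\X$. Their marginals on any finite set of sites therefore converge in total variation, and (iii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:order}}

The proof rests on a pathwise lemma. We say that $\eta<\xi$ \emph{along} a path $X$ if $\eta_s(X_s)<\xi_s(X_s)$ for all $s\in[0,T]$.

\begin{lemma}\label{lem:path}
Let $l<r$ be sites. Let $\eta$ and $\xi$ be coupled processes which have the same environment and finite occupation numbers on $(l,r)$. Let $\Pi$ be the number of times in $(0,T]$ at which a $\xi$-particle enters $(l,r)$ alone. Set
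\[
K=\max_J\,[\xi_0(J)-\eta_0(J)],
\]
where $J$ runs over the subintervals of $(l,r)$, including the empty one.
\begin{itemize}
\item[(i)] If $\Pi=0$, $y\in(l,r)$ and $\eta_T(y)<\xi_T(y)$, then $\eta<\xi$ along some path in $(l,r)$ that ends at $y$.
\item[(ii)] If $\eta<\xi$ along a path $X$ in $(l,r)$, then $|\Gamma_X(\eta)-\Gamma_X(\xi)|\leq K+\Pi$.
\end{itemize}
\end{lemma}

The lemma is proved in Subsection \ref{subsec:lemmas}. In this section it is only used with $\Pi=0$. We now prove part (i) of Proposition \ref{prop:order}, writing $\eta=\eta^N$ and $y=y_N$.

\medskip\noindent\emph{Step one: three densities.} By Lemma \ref{lem:nonlinear}, there are $\beta_1,\beta_2,\beta_3\in(\beta,\Phi(\rho_*))$ such that, with $\rho_i=\Rb(\beta_i)$, the three points $(\rho_i,\beta_i)$ are not collinear. Hence there are real numbers $k_1,k_2,k_3$ with
\begin{equation}\label{eq:coefficients}
\sum_ik_i=0,\qquad\sum_ik_i\rho_i=0,\qquad\sum_ik_i\beta_i=1.
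\end{equation}
Since $\rho_i<\rho_*$, we can fix $\delta\in(0,t)$ such that $\rho(t-\delta,\cdot)\geq\max_i\rho_i$ on $[u-2\delta,u+2\delta]$.

\medskip\noindent\emph{Step two: localization.} Take $N(t-\delta)$ as the new origin of time, and let $T=N\delta$. At the new time $0$, delete all particles outside $I=[N(u-2\delta),N(u+2\delta)]$ from $\eta$, $\xi^\beta$ and the three $\xi^{\beta_i}$. By finite propagation, with probability tending to $1$ this changes nothing at the sites $y$ and $y+1$ during $[0,T]$, and hence leaves the currents $\Gamma_y$ unchanged. We may thus work with the truncated processes, for which we keep the same names. They still satisfy $\xi^\beta\leq\xi^{\beta_i}$.

Theorem \ref{th:hydro} at time $t-\delta$, Lemma \ref{lem:lln} and \eqref{eq:uniform} provide a random variable $\mathcal E_N=\oP(N)$ such that, for each $i$ and all intervals of sites $J\subset I$,
\begin{equation}\label{eq:inputs}
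\eta_0(J)\geq\rho_i|J|-\mathcal E_N,\qquad\big|\xi^{\beta_i}_0(J)-\rho_i|J|\big|\leq\mathcal E_N,\qquad\big|\Gamma_y(\xi^{\beta_i})-(p-q)\beta_iT\big|\leq\mathcal E_N.
\end{equation}
There are now finitely many particles. Choose a random interval $(l,r)$ containing $I$ and all the sites they visit by time $T$. Then $\Pi=0$ for every pair of our processes, and $K\leq2\mathcal E_N$ for each pair $(\eta,\xi^{\beta_i})$.

\medskip\noindent\emph{Step three: one path, three currents.} Suppose that $\eta_T(y)<\xi^\beta_T(y)$. Lemma \ref{lem:path}(i) gives a path $X$ ending at $y$ along which $\eta<\xi^\beta$. It starts in $I$, because $\xi^\beta_0(X_0)>0$. Along the same path, $\eta<\xi^{\beta_i}$ for each $i$. Lemma \ref{lem:path}(ii) therefore gives $|\Gamma_X(\eta)-\Gamma_X(\xi^{\beta_i})|\leq2\mathcal E_N$. By \eqref{eq:pathcurrent} and \eqref{eq:inputs},
\[
\big|(p-q)\beta_iT-\rho_i(y-X_0)-\Gamma_X(\eta)\big|\leq4\mathcal E_N,\qquad i=1,2,3.
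\]
Take the linear combination with coefficients $k_i$. By \eqref{eq:coefficients}, the two unknown quantities $y-X_0$ and $\Gamma_X(\eta)$ cancel, which leaves
\[
(p-q)N\delta\leq4\mathcal E_N\sum_i|k_i|.
\]
The probability of this inequality tends to $0$. This proves (i).

\medskip
For (ii), choose the $\beta_i$ in $(\Phi(\rho^*),\beta)$, and choose $\delta$ so that $\rho(t-\delta,\cdot)\leq\min_i\rho_i$ on $[u-2\delta,u+2\delta]$. The first bound in \eqref{eq:inputs} becomes $\eta_0(J)\leq\rho_i|J|+\mathcal E_N$. Apply Lemma \ref{lem:path} with the two processes exchanged. If $\xi^\beta_T(y)<\eta_T(y)$, we get a path from $I$ to $y$ along which $\xi^{\beta_i}\leq\xi^\beta<\eta$. Again $K\leq2\mathcal E_N$, and the two displays of step three hold unchanged.\qed

\subsection{Proofs of lemmas}\label{subsec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Only finitely many marks are located in $[l,r]$ during $[0,T]$.

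(i) Start from $y$ at time $T$ and go backward, staying at the current site $x$ as long as $\eta(x)<\xi(x)$. Suppose this inequality holds at time $s$ but not at time $s-$. Then $\eta_{s-}(x)=\xi_{s-}(x)$, so by \eqref{eq:alone} no particle left $x$ alone at time $s$. Hence a $\xi$-particle arrived alone from a neighbour $x'$. Since $\Pi=0$ we have $x'\in(l,r)$, and \eqref{eq:alone} gives $\eta_{s-}(x')<\xi_{s-}(x')$. Set $X_{s-}=x'$ and continue until time $0$.

(ii) For $l\leq x<r$, define the height difference
\[
D_s(x)=\eta_0((l,x])-\xi_0((l,x])-\Gamma_x(s,\eta)+\Gamma_x(s,\xi).
\]
By conservation of mass and \eqref{eq:pathcurrent},
\begin{gather}
D_s(x)-D_s(x-1)=\eta_s(x)-\xi_s(x)\qquad(l<x<r),\label{eq:gradient}\\
\Gamma_X(\eta)-\Gamma_X(\xi)=D_0(X_0)-D_T(X_T).\label{eq:increment}
\end{gather}
Consider the maximum of $D_s$ to the left of the path and its minimum to the right:
\[
M_s=\max_{l\leq x<X_s}D_s(x),\qquad m_s=\min_{X_s\leq x<r}D_s(x).
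\]
By \eqref{eq:gradient}, we have $M_0-m_0\leq K$ and
\begin{equation}\label{eq:trapped}
m_s\leq D_s(X_s)<D_s(X_s-1)\leq M_s.
\end{equation}

We claim that $M$ can increase only when a $\xi$-particle enters alone from $l$, and then by at most $1$. Fix a time $s$ and put $b=X_{s-}$. Since $X_s\leq b+1$, it suffices to bound $D_s(x)$ for $l\leq x\leq b$. Each $D(x)$ changes by at most $1$ at a time, so the strict inequality in \eqref{eq:trapped} gives $D_s(b)\leq M_{s-}$. For $x<b$, the value $D(x)$ can increase in two ways.
\begin{itemize}
\item A $\xi$-particle jumps alone from $x$ to $x+1$. If $x=l$, this is the exception in the claim. Otherwise \eqref{eq:alone} and \eqref{eq:gradient} give $D_s(x)\leq D_{s-}(x-1)\leq M_{s-}$.
\item An $\eta$-particle jumps alone from $x+1$ to $x$. Then $\eta_{s-}(x+1)>\xi_{s-}(x+1)$, so $x+1\neq b$. Thus $x+1<b$, and \eqref{eq:gradient} gives $D_s(x)\leq D_{s-}(x+1)\leq M_{s-}$.
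\end{itemize}
This proves the claim. Reflecting space replaces $D_s(x)$ by $-D_s(-x-1)$ and $M$ by $-m$. So the same argument shows that $m$ can decrease only when a $\xi$-particle enters alone from $r$, and then by at most $1$. By \eqref{eq:trapped}, all the values $D_s(X_s)$ therefore lie in one interval of length $M_0-m_0+\Pi\leq K+\Pi$. Now use \eqref{eq:increment}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nonlinear}]
We may assume $c>0$. The function $Z$ is holomorphic in the unit disc and positive on $[0,1)$, so $R$ is holomorphic near $[0,1)$. As $Q_0$ lives on $[c,1]$, the function $\Rb$ is analytic on $[0,c)$, and
\[
\Rb^{(k)}(0)=R^{(k)}(0)\int a^{-k}\,Q_0(da).
\]
If $\Rb$ were affine on an interval, these derivatives would vanish for all $k\geq2$. Then $R$ would be affine on $[0,1)$, contradicting $R(1-)=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lln}]
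Under $\mu^\alpha_\beta$ the occupation numbers are independent, and their laws are dominated by $\theta_{\beta/c}$, which has a finite second moment. Their means are $R(\beta/\alpha(x))$, and $a\mapsto R(\beta/a)$ is continuous on $[c,1]$. The first assertion follows from Assumption \ref{as:average} and Chebyshev's inequality.

At a fixed time $s$, the variables $p\alpha(x)g(\xi^\beta_s(x))-q\alpha(x+1)g(\xi^\beta_s(x+1))$, $x\in\Z$, are $1$-dependent, bounded by $1$ in absolute value, and have mean $(p-q)\beta$. The average of $n$ consecutive ones thus has variance at most $3/n$. Averaging \eqref{eq:martingale} over $y\leq x<y+n$ and using \eqref{eq:conservation}, we get
\[
\Exp\big|\Gamma_y(\xi^\beta)-(p-q)\beta T\big|\leq2nR(\beta/c)+\sqrt T+T\sqrt{3/n}.
\]
Take $n=\lceil\sqrt T\rceil$.
\end{proof}

The proof of Theorem \ref{th:main} is now complete.

\section{Proof of Theorem \ref{th:super}}\label{sec:super}

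The lower bound is already contained in \eqref{eq:sandwich}. For the upper bound, one slow site at distance $o(N)$ to the left of $x_N$ is enough.

\begin{proposition}\label{prop:super}
Suppose that there are sites $w_N$ with
\begin{equation}\label{eq:slow}
x_N-w_N\to+\infty,\qquad x_N-w_N=o(N),\qquad\alpha(w_N)\to c.
\end{equation}
Then every limit $(\ab,\nu)$ as in \eqref{eq:subsequence} satisfies $\nu\leq\bigotimes_z\theta_{\lambda/(\lambda\vee\ab(z))}$ for all $\lambda\in(c,1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:super}]
We first check \eqref{eq:slow}. In case (a), for each fixed $k$, the minimum of $\alpha$ on $[x_N-\sqrt N,x_N-k]$ tends to $c$. Otherwise some limit point $\ab$ would have $\inf_{z\leq-k}\ab(z)>c$. Let $k$ grow slowly enough with $N$, and take $w_N$ to be a minimizer. In case (b), the gaps between consecutive defects that meet $[-CN,CN]$ have maximal length $o(N)$, for each $C$. Take $w_N$ to be the largest defect $d_n\leq x_N-\sqrt N$ with $|d_n|\geq\sqrt N$.

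Pass to a subsequence as in \eqref{eq:subsequence}. In both cases $\ab(z)>0$ for all $z$, so $\mu_c^{\tau_{x_N}\alpha}\to\mu_c^{\ab}$. Letting $\lambda\downarrow c$ in the proposition gives $\nu\leq\mu^{\ab}_c$; if $c=1$ this bound is trivial. If $\rho_*\geq\rho_c$, then \eqref{eq:sandwich} gives $\nu=\mu^{\ab}_c$, and in case (a) this measure is carried by $\X$. The statements on $\Delta_N(\psi,c)$ follow as in the proof of Theorem \ref{th:main}.
\end{proof}

\subsection{Stationary processes with reservoirs}

Fix $\lambda\in(c,1)$. Let $\gamma=q/p<1$, $w'_N=x_N+\lfloor\sqrt N\rfloor$ and $W=[w_N,w'_N]$. With the convention $0^0=1$, set
\[
\phi(x)=\lambda+(1-\lambda)\gamma^{(w'_N-x)^+}\in[\lambda,1],\qquad\Lambda=\{x\in W:\ \phi(x)<\alpha(x)\}.
\]
For large $N$ neither endpoint of $W$ lies in $\Lambda$, since $\alpha(w_N)\to c<\lambda$ and $\phi(w'_N)=1$. On $\Lambda$ we have
\begin{equation}\label{eq:traffic}
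\phi(x)=p\phi(x-1)+q\phi(x+1).
\end{equation}
For $\sigma\in(0,1]$, let $\zeta^\sigma$ be the process with environment $\alpha$ on $\Lambda$, and with environment $\sigma\phi$ and infinitely many particles at every site outside $\Lambda$.

We use the product formula for open Jackson networks \cite[Section 2.4]{kel}, in the following form. Suppose that a positive function $\varphi$ satisfies \eqref{eq:traffic} and $\varphi<\alpha$ on a finite set $\Lambda$, and that each $x\notin\Lambda$ emits particles at the constant rate $\varphi(x)$. Then $\bigotimes_{x\in\Lambda}\theta_{\varphi(x)/\alpha(x)}$ is invariant for the process on $\Lambda$.

Start $\zeta^\sigma$ from this measure with $\varphi=\sigma\phi$, in such a way that $\zeta^\sigma_0\leq\zeta^1_0$. Every mark that feeds a particle into $\Lambda$ for $\zeta^\sigma$ does so for $\zeta^1$ as well. Hence $\zeta^\sigma\leq\zeta^1$ at all times.

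\subsection{Proof of Proposition \ref{prop:super}}

Let $T=Nt$ and $\eta=\eta^N$. The law of $\zeta^1_T$ on $W$ is the product of the measures $\theta_{\phi(x)/(\phi(x)\vee\alpha(x))}$, and $\phi(x_N+z)\to\lambda$ for each $z$. It is therefore enough to show that, for fixed $z$ and $y=x_N+z$,
\begin{equation}\label{eq:goal}
\Prob\big(\zeta^1_T(y)<\eta_T(y)\big)\to0.
\end{equation}
We may assume $y\in\Lambda$, since otherwise $\zeta^1_T(y)=\infty$. Let $l<y<r$ be the nearest sites outside $\Lambda$; both lie in $W$. Fix $\sigma<1$ so close to $1$ that
\begin{equation}\label{eq:sigma}
(p-q)(\sigma\lambda-c)>1-\sigma.
\end{equation}

\medskip\noindent\emph{Step one: masses and currents.} The interval $W$ has length $o(N)$, and $\zeta^\sigma$ has mean at most $R(\sigma)$ at each site of $\Lambda$. Together with \eqref{eq:uniform}, this gives
\begin{equation}\label{eq:mass}
\eta_s(W)+\zeta^\sigma_s(\Lambda)=\oP(N)\qquad\text{for }s\in\{0,T\}.
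\end{equation}
For sites $a\leq y<b$, average \eqref{eq:martingale} over $a\leq x<b$ with weights proportional to $\gamma^{x-a}$. The terms $pA_x-qA_{x+1}$ telescope, and the average of the $\mathcal M_x$ has $L^2$ norm at most $\sqrt T$. By \eqref{eq:conservation}, a process whose mass in $(a,b)$ is $\oP(N)$ at times $0$ and $T$ thus satisfies
\[
\Gamma_y=(p-q)\,\frac{A_a-\gamma^{b-a}A_b}{1-\gamma^{b-a}}+\oP(N).
\]
For $\eta$, take $(a,b)=(w_N,w'_N)$ and use $A_a\leq\alpha(w_N)T$, $A_b\geq0$ and $\gamma^{b-a}\to0$. For $\zeta^\sigma$, take $(a,b)=(l,r)$. Then $A_l=\sigma\phi(l)T$, $A_r=\sigma\phi(r)T$ and $\phi(l)-\gamma^{r-l}\phi(r)=\lambda(1-\gamma^{r-l})$. We obtain
\begin{equation}\label{eq:twocurrents}
\Gamma_y(\eta)\leq(p-q)cT+\oP(N),\qquad\Gamma_y(\zeta^\sigma)=(p-q)\sigma\lambda T+\oP(N).
\end{equation}

\medskip\noindent\emph{Step two: the path.} Since $\alpha\leq\phi$ at $l$ and $r$, no $\eta$-particle enters $(l,r)$ without a $\zeta^1$-particle. On the event in \eqref{eq:goal}, Lemma \ref{lem:path}(i) for the pair $(\zeta^1,\eta)$ gives a path $X$ in $(l,r)$, ending at $y$, along which $\zeta^\sigma\leq\zeta^1<\eta$.

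Apply Lemma \ref{lem:path}(ii) to the pair $(\zeta^\sigma,\eta)$. Here $K\leq\eta_0(W)=\oP(N)$. An $\eta$-particle can enter alone only through an inward mark at $x\in\{l,r\}$ with $\sigma\phi(x)<v\leq\phi(x)$. So $\Pi$ is bounded by a Poisson variable of mean at most $(1-\sigma)T$. By \eqref{eq:pathcurrent} and \eqref{eq:mass}, both processes satisfy $\Gamma_X=\Gamma_y+\oP(N)$, uniformly in $X$. In view of \eqref{eq:twocurrents}, the event in \eqref{eq:goal} therefore implies
\[
(p-q)(\sigma\lambda-c)T\leq(1-\sigma)T+\oP(N).
\]
By \eqref{eq:sigma}, its probability tends to $0$.\qed

\end{document}
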